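\documentclass[aps,amsfonts,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quantised Vortices from the Landau Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the cylindrically symmetric Landau problem in which the magnetic field is generated by the Schr\"odinger current itself. It had been argued that, without two-body interactions, the flux is not quantised and there are no vortices. We prove that for every winding number $n\ge1$, every positive energy and every positive value of the field on the axis there is exactly one solution whose field vanishes at infinity. Its flux is exactly $2\pi n$. The screening is not of London type: the field decays as $r^{-3/4}e^{-C\sqrt{2r}}$, where $C$ is the amplitude of the matter wave at infinity. Without any symmetry assumption, we also prove that the model has no condensate and that every bounded non-zero state is energetically unstable. When a repulsive interaction is added, vortices with the same screening law exist for all central fields below that of the Nielsen--Olesen vortex.
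\end{abstract}

\maketitle

\section{Introduction}

A superconductor screens a magnetic field because its current contains the London term $-|\psi|^2{\bf A}$. In the Ginzburg--Landau theory the two-body interaction holds $|\psi|$ at a non-zero constant. The field of a vortex then decays exponentially and its flux is quantised \cite{abrikosov,nielsen}. Such vortices exist for every positive coupling \cite{berger}. Their uniqueness among symmetric solutions was proved for large coupling in \cite{alama}, and recently for every positive coupling in \cite{murakami}.

Arias, Gamboa, M\'endez and Valenzuela \cite{arias} asked what remains when the interaction is removed. One is left with a Landau problem whose magnetic field is produced by the particles themselves. From an asymptotic and numerical study at winding number one, they found that the field is attenuated but that $|\psi|$ cannot tend to a non-zero constant. They concluded that the theory is unstable, that the flux is not quantised and that vortices do not appear.

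The closest other work is that of Obukhov and Schunck \cite{obukhov}. In the interacting theory they found numerically a family of solutions with quantised flux whose scalar field oscillates like a Bessel function, and they suggested that these are unstable. Oscillating solutions without a gauge field are treated rigorously in \cite{mandel}. With the gauge field we know of no proof of existence or uniqueness, and of no decay law for the magnetic field.

In this paper we show that the problem of \cite{arias} has exactly one solution, for all values of its parameters and every positive winding number, and that this solution is a vortex with quantised flux (Theorem~\ref{main}). The opposite conclusion came from neglecting $|\psi|^2$ in Amp\`ere's law at large distances. The density does tend to zero, but only like $1/r$, and this is enough for complete screening.

The difficult part is uniqueness. The method of \cite{murakami} rests on finite energy and on comparison with positive profiles, whereas our solutions are not normalisable and have infinitely many nodes. We compare solutions at equal Pr\"ufer phase \cite{prufer} instead of at equal radius, and find that they are then ordered.

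Section II contains the equations and the proof of Theorem~\ref{main}. Section III deals with the two-body interaction. There we prove the other two conclusions of \cite{arias}, the absence of a condensate and the instability, with no symmetry assumption. We also prove that the solutions observed in \cite{obukhov} exist and are unstable. Section IV discusses the results.

\section{Motion of charged particles in their own magnetic field}

In the dimensionless variables of \cite{arias} the energy per unit length is
\begin{equation}\label{energy}
\mathcal E=\int d^2x\left[\frac12B^2+\frac12|D\psi|^2-\kappa^2|\psi|^2+\frac g4|\psi|^4\right],
\qquad D=\nabla-i{\bf A},\quad B=\nabla\times{\bf A}.
\end{equation}
Here $\kappa^2>0$ is the ratio of the energy of the particle to its mass, and $g$ is the two-body coupling. The Landau problem is the case $g=0$. We measure lengths in units of $1/(\sqrt2\kappa)$, and $\psi$ and ${\bf A}$ in units of $\sqrt2\kappa$. The field equations become
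\begin{equation}\label{pde}
-D^2\psi=\psi-g|\psi|^2\psi,\qquad
(\partial_2B,-\partial_1B)={\bf J}\equiv{\rm Im}(\psi^*D\psi).
\end{equation}
In polar coordinates we take
\[
\psi=f(r)e^{in\varphi},\qquad A_r=0,\qquad A_\varphi=\frac{n-u(r)}{r},
\]
with $f$ real, so that $n-u$ is the function $\alpha$ of \cite{arias}. The Schr\"odinger equation and Amp\`ere's law read
\begin{gather}
f''+\frac{f'}r+\Big(1-\frac{u^2}{r^2}-gf^2\Big)f=0,\label{sch}\\
u'=-rB,\qquad B'=-\frac{f^2u}{r}.\label{amp}
\end{gather}
A solution is \emph{regular} if $\psi$ and ${\bf A}$ are smooth on the axis. The Meissner boundary conditions are
\begin{equation}\label{bc}
B(0)=b>0,\qquad B(r)\to0\quad(r\to\infty).
\end{equation}
The case studied in \cite{arias} is $n=1$, $b=1/(2\kappa^2)$. We impose nothing on $f$ at infinity and nothing on the flux.

\begin{theorem}\label{main}
Let $g=0$. For every integer $n\ge1$ and every $b>0$, the problem (\ref{sch})--(\ref{bc}) has exactly one regular solution, up to the sign of $f$. The functions $u$ and $B$ are positive and decreasing. There are constants $C,C_1>0$ and $\theta_0$ such that, as $r\to\infty$,
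\begin{gather}
f=Cr^{-1/2}\cos(r+\theta_0)+O(r^{-3/2}),\label{flaw}\\
u\sim C_1\,r^{3/4}e^{-C\sqrt{2r}},\qquad
B\sim\frac{CC_1}{\sqrt2}\,r^{-3/4}e^{-C\sqrt{2r}}.\label{law}
\end{gather}
In particular the flux is $\int B\,d^2x=2\pi[u(0)-u(\infty)]=2\pi n$.
\end{theorem}

We begin with the signs of the fields.

\begin{lemma}\label{sign}
For a regular solution with $b>0$ and any $g$, the functions $u$ and $B$ have no common zero, and $uB$ is strictly decreasing. If $B\to0$ at infinity, then $u>0$ and $B>0$ everywhere.
\end{lemma}

\begin{proof}
The system (\ref{amp}) is linear in $(u,B)$, so a common zero would force $B\equiv0$. Next,
\[
(uB)'=-rB^2-\frac{f^2u^2}{r},\qquad (B^2)'=-\frac{2f^2}{r}\,uB .
\]
If $uB$ were constant on an interval, then $B$ and $f$ would vanish there. This would give $f\equiv0$ and hence $B\equiv b$, a contradiction. So $uB$ decreases strictly from $nb$. If it becomes negative, then $B^2$ is positive and non-decreasing from there on, and cannot tend to zero.
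\end{proof}

\subsection{Asymptotic behaviour of the fields}

\noindent a) \emph{Near the axis, for any $g$.} Put $f=r^nF$ and $u=n-r^2\beta$. Then
\begin{equation}\label{axis}
F''+\frac{2n+1}{r}F'=-\big[1+\beta(n+u)-gf^2\big]F,\qquad
\beta''+\frac3r\beta'=-r^{2n-2}F^2u .
\end{equation}
The regular solutions have $F(0)=a$, $\beta(0)=b/2$ and $F'(0)=\beta'(0)=0$. Picard iteration of the corresponding Volterra equations gives a unique local solution, smooth in $(r,a,b)$, with
\begin{equation}\label{series}
f=ar^n\Big[1-\frac{1+nb}{4n+4}r^2+O(r^4)\Big],\qquad
u=n-\frac b2r^2+\frac{a^2r^{2n+2}}{4n+4}+O(r^{2n+4}).
\end{equation}
These expansions can be differentiated in $r$ and $a$. We take $a\ge0$. The value $a=0$ gives $f\equiv0$ and $B\equiv b$.

\medskip
\noindent b) \emph{Far from the axis, for $g=0$.} We show that every solution with $a>0$ and $u,B>0$ on $(0,\infty)$ satisfies (\ref{flaw}) and (\ref{law}). Define
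\[
y=\sqrt r\,f,\qquad Y=y^2,\qquad q=\frac{u^2-1/4}{r^2},\qquad E=y'^2+(1-q)Y .
\]
Then
\begin{equation}\label{yeq}
y''+(1-q)y=0,\qquad E'=-q'Y .
\end{equation}
Since $0<u<n$, we have $q=O(r^{-2})$. Variation of constants gives $y=C\cos(r+\theta_0)+O(1/r)$ and $y'=-C\sin(r+\theta_0)+O(1/r)$, with $C>0$ because $y\not\equiv0$. This proves (\ref{flaw}).

It follows that $Y''=2E-4(1-q)Y=2C^2-4Y+O(1/r)$. With $\tau=-Y/(4r)$ this becomes
\begin{equation}\label{mean}
f^2=\frac{C^2}{2r}+\tau''+O(r^{-2}),\qquad \tau,\tau'=O(1/r).
\end{equation}
The first term is the mean density. To remove the oscillating term $\tau''$ from the equation $u''=u'/r+f^2u$, put
\[
U=(1-\tau)u,\qquad P=(1+\tau)u'-\tau'u .
\]
Then
\begin{align*}
U'&=P-2\tau u'=\big[1+O(r^{-1})\big]P+O(r^{-2})U,\\
P'&=\frac Pr+\Big(f^2-\tau''+\tau f^2+\frac{\tau'}r\Big)u
=\frac Pr+\Big[\frac{C^2}{2r}+O(r^{-2})\Big]U .
\end{align*}
In the variables $t=C\sqrt{2r}$ and $X=\big(r^{-3/4}U,\ \sqrt2\,C^{-1}r^{-1/4}P\big)$ we obtain
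\begin{equation}\label{lev}
\frac{dX}{dt}=\left[\begin{pmatrix}-3/(2t)&1\\1&3/(2t)\end{pmatrix}+O(t^{-2})\right]X .
\end{equation}

We apply Levinson's theorem (\cite{coddington}, Chapter 3, Theorem 8.1) in the following form. Let $dX/dt=[L+V(t)+Q(t)]X$, where the constant matrix $L$ has distinct real eigenvalues, $V\to0$, and $dV/dt$ and $Q$ are integrable. Then for each eigenvector $p$ of $L$ there is a solution $(p+o(1))\exp\int\ell\,dt$, where $\ell(t)$ is the corresponding eigenvalue of $L+V(t)$.

In (\ref{lev}) we have $\ell=\pm1+O(t^{-2})$, so there is a basis of solutions $e^{\pm t}[(1,\pm1)+o(1)]$. As $u$ is bounded and positive, $X$ is a positive multiple $C_1$ of the decaying one. Hence $u\sim U$ and $u'\sim P$, which gives (\ref{law}).

\subsection{Existence of the vortex}

We fix $b$ and use $a$ as a shooting parameter. Let
\[
S_u=\{a\ge0:\ u<0<B\text{ at some radius}\},\qquad
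S_B=\{a\ge0:\ B<0<u\text{ at some radius}\}.
\]
Both sets are open in $[0,\infty)$ by continuous dependence. They are disjoint, because by Lemma~\ref{sign} neither $u$ nor $B$ vanishes once $uB<0$. Clearly $0\in S_u$.

Large values of $a$ belong to $S_B$. Let $r_0=(1+nb)^{-1/2}$. As long as $r\le r_0$ and $B$ has remained non-negative, (\ref{amp}) gives $B\le b$, $0\le\beta\le b/2$ and $n/2\le u\le n$. The bracket in (\ref{axis}) is then at most $1+nb$. Let $F_0$ be the regular solution with $F_0(0)=1$ of the equation in which the bracket equals $1+nb$. On $[0,r_0]$ it satisfies $F_0\ge1-1/(4n+4)$, and Sturm comparison gives $F\ge aF_0\ge a/2$. If $B$ stayed non-negative up to $r_0$, we would have
\[
0\le B(r_0)=b-\int_0^{r_0}\frac{f^2u}{r}\,dr\le b-\frac{a^2r_0^{2n}}{16},
\]
which is false for large $a$. So $B$ changes sign while $u$ is still positive.

Since $[0,\infty)$ is connected, some $a>0$ lies in neither set. By Lemma~\ref{sign}, this solution has $u,B>0$ wherever it exists. Then $0<u<n$, so for $g=0$ equation (\ref{sch}) is linear with coefficients that are bounded away from the axis. The solution is therefore global. By part b) it satisfies (\ref{bc}), (\ref{flaw}) and (\ref{law}).

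\subsection{Uniqueness of the vortex}

Let $g=0$ and fix $b$. We call a solution \emph{admissible} on $(0,R)$ if $a>0$ and $u,B>0$ there. As in the shooting proofs of uniqueness for ground states \cite{coffman}, we differentiate with respect to $a$, but we do so at fixed phase.

A dot will denote $r\,d/dr$. With $m=r^2B$ and $M=m+2u$, equations (\ref{amp}) and (\ref{yeq}) give
\begin{equation}\label{dots}
\dot u=-m,\quad \dot m=2m-rYu,\quad \dot M=-rYu,\quad
\dot E=2Y\Big(\frac{um}{r^2}+q\Big)=-\frac{2m}{r^3}\dot M+2qY .
\end{equation}

\emph{The phase is a good coordinate.} The function
\[
G=rE-\big(u+\tfrac12\big)f^2=\dot f^2+f\dot f+(r^2-u^2-u)f^2
\]
vanishes at $r=0$. From $\ddot f=(u^2-r^2)f$ we get
\[
\dot G=(\dot f-uf)^2+\big[r^2+(2u+1)m\big]f^2 .
\]
So $G>0$ for an admissible solution, and
\begin{equation}\label{eps}
E>0,\qquad \varepsilon\equiv\frac{Y}{2r^2E}\le\frac1{1+2u}.
\end{equation}
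The Pr\"ufer phase is the continuous function with $\cot\theta=y'/y$ and $\theta(0)=0$. It satisfies
\begin{equation}\label{phase}
\theta'=1-q\sin^2\theta=\frac{E}{y^2+y'^2}>0,\qquad
Y=\frac{E\sin^2\theta}{1-q\sin^2\theta}.
\end{equation}
Thus $r$ and all the fields are smooth functions of $(\theta,a)$.

\emph{Variations at fixed phase.} Let $\delta$ be the derivative in $a$ at fixed $\theta$, and $\partial_a$ the derivative at fixed $r$. Put
\[
\lambda=\frac{\delta r}{r},\qquad \nu=\delta\ln\frac ur,\qquad \mu=-\delta M,\qquad \xi=(\delta r)'=\dot\lambda+\lambda .
\]
For any quantity $Z$ we have
\begin{equation}\label{rule}
\delta Z=\partial_aZ+\lambda\dot Z,\qquad
r\frac{d}{dr}\,\delta Z=\delta(\dot Z)+(\xi-\lambda)\dot Z .
\end{equation}
Also $\delta u=u(\nu+\lambda)$ and $\delta q=(4u^2\nu+\lambda)/(2r^2)$. Varying (\ref{phase}) gives $\xi=(Y/E)\,\delta q$ and $\delta Y=Y(\delta E/E+\xi)$. We apply (\ref{rule}) to $Z=\ln(u/r)$, for which $\dot Z=1-M/u$, and to $Z=M$. With $s=m/u$ the result is
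\begin{align}
\xi&=\varepsilon(4u^2\nu+\lambda),\label{v1}\\
\dot\nu&=\frac\mu u+(2+s)(\nu+\lambda)+(1+s)(\lambda-\xi),\label{v2}\\
\dot\mu&=rYu\Big(\frac{\delta E}{E}+2\xi+\nu+\lambda\Big).\label{v3}
\end{align}

To control $\delta E$, set $\Theta=\delta E-2m\mu/r^3$. Applying (\ref{rule}) to the last form of $\dot E$ in (\ref{dots}) gives
\[
\dot\Theta=rYu\;\delta\Big(\frac{2m}{r^3}\Big)-\mu\,r\frac{d}{dr}\Big(\frac{2m}{r^3}\Big)
+2Y\delta q+2qY\Big(\frac{\delta E}{E}+2\xi-\lambda\Big).
\]
Here
\[
\delta\Big(\frac{2m}{r^3}\Big)=-\frac{2\mu+4u(\nu+\lambda)+6m\lambda}{r^3},\qquad
r\frac{d}{dr}\Big(\frac{2m}{r^3}\Big)=-\frac{2m+2rYu}{r^3}.
\]
The explicit terms in $\nu$ and in $Y\mu$ cancel, leaving
\begin{equation}\label{v4}
\dot\Theta=-3\dot E\lambda+\frac{2m\mu}{r^3}+2qY\Big(\frac{\delta E}{E}+2\xi\Big).
\end{equation}
We shall also use $w=\partial_au$. By (\ref{dots}) and (\ref{rule}),
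\begin{equation}\label{w}
w=u(\nu+\lambda)+m\lambda,\qquad \dot w=\mu+2w-rYu\lambda .
\end{equation}

\begin{lemma}\label{cone}
If a solution is admissible on $(0,R)$, then $\lambda,\nu,\mu>0$ and $\dot\mu\ge0$ there.
\end{lemma}

\begin{proof}
\emph{Near the axis.} The definition of $\theta$ gives $\delta r=W/E$, where $W=y\,\partial_ay'-y'\partial_ay$. By (\ref{yeq}), $W'=2Yuw/r^2$, and $W(0)=0$. Put $c=ar^{2n+2}/(n+1)$. From (\ref{series}) we find $E\sim(n+\frac12)a^2r^{2n-1}$ and
\begin{equation}\label{start}
w\sim\frac c2,\qquad \mu\sim nc,\qquad \lambda\sim\frac{nc}{(2n+1)^2},\qquad
\nu\sim\Big[\frac1{2n}-\frac{n}{(2n+1)^2}\Big]c,\qquad \delta E=O(r^{2n-1}).
\end{equation}
So $\lambda,\nu,\mu$ are positive for small $r$.

Now take any $r_1<R$ such that they are non-negative on $(0,r_1]$. Then $\xi$ and $w$ are non-negative there too. We claim that
\begin{equation}\label{claim}
\Psi\equiv\Theta+E\nu\ge0\qquad\text{on }(0,r_1].
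\end{equation}
Since $u$ decreases from $n\ge1$, there are two successive regions to consider.

\emph{The region $u\ge1/2$.} Let $\eta=u-1/(4u)=qr^2/u$, which is non-negative here, and define
\[
\Phi=\Theta-\frac{2\eta\mu+(4m+6\eta)w}{r^3}.
\]
By (\ref{start}), $\Phi\to0$ at the axis. Equations (\ref{dots}), (\ref{v3}) and (\ref{w}) give
\begin{align*}
r\frac{d}{dr}\frac{2\eta\mu}{r^3}
&=2qY\Big(\frac{\delta E}{E}+2\xi+\nu+\lambda\Big)-\Big(2m+\frac{m}{2u^2}+6\eta\Big)\frac{\mu}{r^3},\\
r\frac{d}{dr}\frac{(4m+6\eta)w}{r^3}
&=\frac{(4m+6\eta)(\mu-rYu\lambda)}{r^3}-\Big(2m+\frac{3m}{2u^2}+6\eta+4rYu\Big)\frac{w}{r^3}.
\end{align*}
Subtracting both from (\ref{v4}), we obtain
\begin{equation}\label{Phi}
\dot\Phi=\frac{Y}{r^2}\Big(2uw+\frac{\nu+\lambda}{2}\Big)+\frac{m\mu}{2u^2r^3}
+\Big(2m+\frac{3m}{2u^2}+6\eta\Big)\frac{w}{r^3}\ \ge0 .
\end{equation}
Hence $\Psi\ge\Theta\ge\Phi\ge0$ in this region.

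\emph{The region $u\le1/2$.} Let $\sigma=(1-4u^2)\varepsilon$. Then $2qY=-\sigma E$ and $\dot E=(4\varepsilon u^2s-\sigma)E$. From (\ref{v1}) and (\ref{v2}),
\[
r\frac{d}{dr}(E\nu)=E\Big\{\frac\mu u+(2+s-\varepsilon)\nu+\big[3-\varepsilon+(2-\varepsilon)s\big]\lambda\Big\}.
\]
We add (\ref{v4}) and substitute $\delta E=\Psi+2m\mu/r^3-E\nu$. This gives
\begin{align}
\dot\Psi+\sigma\Psi={}&\Big[\frac{2(1-\sigma)m}{r^3}+\frac Eu\Big]\mu
+\Big[2+s-\varepsilon+\sigma(1-8\varepsilon u^2)\Big]E\nu\nonumber\\
&+\Big[3-\varepsilon+\sigma(3-2\varepsilon)+s\big(2-\varepsilon(1+12u^2)\big)\Big]E\lambda .\label{Psi}
\end{align}
For $0<u\le1/2$ we have $8u^2\le1+2u$ and $1+12u^2\le2(1+2u)$. So (\ref{eps}) implies
\[
0\le\sigma\le\varepsilon\le1,\qquad 8\varepsilon u^2\le1,\qquad \varepsilon(1+12u^2)\le2 .
\]
All three brackets in (\ref{Psi}) are therefore non-negative. Since $\Psi\ge0$ on entering the region, it stays so. This proves (\ref{claim}).

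\emph{Conclusion.} We now have $\delta E+E\nu=\Psi+2m\mu/r^3\ge0$, so (\ref{v3}) gives $\dot\mu\ge0$ on $(0,r_1]$. Also $(r\lambda)'=\xi\ge0$. Thus $\mu$ and $\lambda$ are positive at $r_1$. If $r_1$ were the first zero of $\nu$, then $\xi=\varepsilon\lambda\le\lambda$ there, and (\ref{v2}) would give $\dot\nu(r_1)>0$. That is impossible at a first zero. So none of $\lambda,\nu,\mu$ vanishes in $(0,R)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose that $0<a_1<a_2$ both give solutions satisfying (\ref{bc}). By Lemma~\ref{sign} both are admissible on $(0,\infty)$.

For $a\in[a_1,a_2]$, let $(0,R_a)$ be the largest interval of admissibility and let $\theta_a$ be the limit of $\theta$ at $R_a$. If $R_a=\infty$, then $\theta_a=\infty$ because $\theta'\to1$. If $R_a<\infty$, the solution extends smoothly past $R_a$, the phase $\theta_a$ is finite, and $u$ or $m$ vanishes at $R_a$. By continuous dependence $\theta_a$ is lower semicontinuous in $a$. It therefore attains its minimum $\bar\theta\in(0,\infty]$ at some $\bar a$.

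For $\theta<\bar\theta$, Lemma~\ref{cone} applies to every $a\in[a_1,a_2]$. It gives $\delta u>0$ and $\delta m=-\mu-2\,\delta u<0$. Hence
\[
u(\theta,\bar a)\ge u(\theta,a_1),\qquad m(\theta,\bar a)\ge m(\theta,a_2).
\]
If $\bar\theta$ were finite, the right-hand sides would have positive limits as $\theta\to\bar\theta$, and neither $u$ nor $m$ could vanish at $R_{\bar a}$. So $\bar\theta=\infty$. By Lemma~\ref{cone} again,
\[
M(\theta,a_1)-M(\theta,a_2)=\int_{a_1}^{a_2}\mu(\theta,a)\,da
\]
is positive and non-decreasing for all $\theta>0$. But (\ref{law}) shows that $M=r^2B+2u\to0$ for both solutions, a contradiction.
\end{proof}

\section{The role of two-body interactions}

Theorem~\ref{main} shows that screening and flux quantisation do not need the interaction. We now show what does need it, and what becomes of the vortices when it is restored.

\subsection{Without the interaction}

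No symmetry is assumed in this subsection. We call a solution \emph{unstable} if the second variation of (\ref{energy}) is negative for some smooth, compactly supported perturbation.

\begin{theorem}\label{general}
For smooth solutions of (\ref{pde}) with $g=0$ the following hold.
\begin{itemize}
\item[a)] Given $0<c_1\le c_2$, there is $R_0(c_1,c_2)$ such that $c_1\le|\psi|\le c_2$ cannot hold on a disc of radius greater than $R_0$. In particular $|\psi|$ cannot tend to a non-zero constant at infinity, even within a sector.
\item[b)] Every solution in the plane with $\psi$ bounded and $\psi\not\equiv0$ is unstable.
\item[c)] For a solution in the plane, let $I(R)=\int_{r<R}(|D\psi|^2+|\psi|^2+2B^2)\,d^2x$. Then $I(R)/(R+\frac12)$ is non-decreasing.
\end{itemize}
\end{theorem}

By c), $I(R)$ grows at least linearly for every non-trivial solution. The vortices of Theorem~\ref{main} have $I(R)\sim2\pi C^2R$, so they have the slowest possible order of growth.

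\begin{proof}
a) Where $\psi\ne0$, put $h=|\psi|$ and ${\bf v}={\bf J}/h^2$. The field equations give
\[
\nabla^2h=(|{\bf v}|^2-1)h,\qquad \nabla\times{\bf v}=-B,\qquad (\partial_2B,-\partial_1B)=h^2{\bf v}.
\]
For real test functions $\zeta$ and $\chi$, integration by parts yields
\begin{gather}
\int\zeta h|{\bf v}|^2=\int h\,(\zeta+\nabla^2\zeta),\label{t1}\\
\int\chi^2h^2|{\bf v}|^2=\int\big(2\chi B\,\nabla\chi\times{\bf v}-\chi^2B^2\big)\le\int|\nabla\chi|^2|{\bf v}|^2 .\label{t2}
\end{gather}
Suppose that $c_1\le h\le c_2$ on a disc of radius $3R$, with $R\ge1$. Take standard cut-off functions with the same centre: $\chi$ falls from $1$ to $0$ between the radii $R$ and $2R$, and $\zeta$ does so between $2R$ and $3R$. Let $K$ denote absolute constants.

By (\ref{t1}) with $\chi^2$ in place of $\zeta$, the left side of (\ref{t2}) is at least $c_1(\pi c_1R^2-Kc_2)$. The right side is at most $Kc_1^{-1}R^{-2}\int\zeta h|{\bf v}|^2$, which by (\ref{t1}) is at most $Kc_2/c_1$. So $R$ is bounded.

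b) Consider $\psi\to(1+t\chi)\psi$ and ${\bf A}\to{\bf A}+t{\bf a}$, with $\chi$ real. Using the Schr\"odinger equation tested with $\chi^2\psi$, the second variation reduces to
\[
\int\Big[|\nabla\chi|^2|\psi|^2+(\nabla\times{\bf a})^2+|{\bf a}|^2|\psi|^2-4\chi\,{\bf a}\cdot{\bf J}\Big].
\]
Suppose that ${\bf J}\not\equiv0$. Choose a compactly supported ${\bf a}$ with $\int{\bf a}\cdot{\bf J}>0$, and let $\chi=1$ on its support. After scaling ${\bf a}$ down, the last three terms have a negative sum. A logarithmic cut-off $\chi$ makes the first term arbitrarily small, because $\psi$ is bounded.

If ${\bf J}\equiv0$, then $B$ is constant, and it equals $-\nabla\times{\bf v}=0$ where $\psi\neq0$. So ${\bf A}$ is a pure gauge. The second variation in $\psi$ alone is then the form of $-\nabla^2-1$, which takes negative values.

c) We use the usual virial argument (compare \cite{jaffe}). The stress tensor
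\[
T_{ij}=2\,{\rm Re}\big[(D_i\psi)^*D_j\psi\big]+\delta_{ij}\big(B^2+|\psi|^2-|D\psi|^2\big)
\]
is divergence free and has trace $2(B^2+|\psi|^2)$. Moreover $\nabla\cdot{\rm Re}(\psi^*D\psi)=|D\psi|^2-|\psi|^2$. The divergence theorem gives
\[
I(R)=\oint_{r=R}\Big[R\,T_{rr}+{\rm Re}(\psi^*D_r\psi)\Big]\le\big(R+\tfrac12\big)I'(R),
\]
which is the claim.
\end{proof}

\subsection{With the interaction}

Let $g>0$ and $n\ge1$. We use the following known result (\cite{berger} for existence; \cite{murakami}, Theorem A and Section 2, for the rest). Equations (\ref{sch}) and (\ref{amp}) have exactly one regular solution with $f\to g^{-1/2}$ and $u\to0$ at infinity. This is the Nielsen--Olesen vortex $(f_*,u_*)$. It satisfies $0<f_*<g^{-1/2}$, $u_*>0$ and $B_*>0$ for $r>0$. Let $a_*,b_*>0$ be its data on the axis.

\begin{theorem}\label{inter}
For every $b\in(0,b_*)$, the problem (\ref{sch})--(\ref{bc}) has a regular solution in which $f$ has infinitely many zeros and $r(f^2+f'^2)\to C^2>0$. This solution obeys the screening law (\ref{law}), has flux $2\pi n$, and has infinitely many independent unstable directions.
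\end{theorem}

\begin{proof}
\emph{Shooting.} While $u,B>0$, Amp\`ere's law gives $\int f^2u\,dr/r\le b$. If $u$ stays away from zero, then $f^2$ is integrable on bounded intervals, so (\ref{sch}) is a linear equation with integrable coefficients away from the axis. Hence, while $u,B>0$, the solution can blow up at a finite radius only if $u\to0$ there.

With this remark the shooting argument of Section II\,B applies for $g>0$. It gives an $a>0$ for which $u,B>0$ on the whole interval of existence $(0,R)$.

\emph{The function $f$ has a critical point.} Suppose instead that $f'>0$ on $(0,R)$. If $f$ is bounded, then $R=\infty$. The integral bound forces $u\to0$, and (\ref{sch}) forces $f\to g^{-1/2}$. The solution is then the Nielsen--Olesen vortex, which contradicts $b<b_*$.

If $f$ is unbounded, then eventually $\dot f>0$ and $\ddot f\ge{\rm const}\cdot f^3$ with a positive constant. So $R<\infty$, and $u\to0$ at $R$. We exclude this by a scaling version of the sliding method \cite{berestycki}. For $k\ge1$, the functions $f_k(r)=f(kr)$ and $u_k(r)=u(kr)$ satisfy
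\[
f_k''+\frac{f_k'}r=\Big[\frac{u_k^2}{r^2}-k^2(1-gf_k^2)\Big]f_k,\qquad
u_k''-\frac{u_k'}r=k^2f_k^2u_k .
\]
The two ratios
\begin{equation}\label{ratios}
\frac{f_*(r/k)}{f(r)},\qquad \frac{n-u_*(r/k)}{n-u(r)}
\end{equation}
extend continuously to $0\le r\le R$, $k\ge1$, and tend to zero uniformly as $k\to\infty$. Let $k\ge1$ be the smallest value for which both are at most $1$ on $[0,R]$. Then $f_k\ge f_*$, $u_k\le u_*$, $k^na\ge a_*$ and $k^2b\ge b_*$. The last inequality shows that $k>1$, so one of the ratios equals $1$ somewhere. This cannot happen at $r=R$, where $f\to\infty$ and $u\to0$.

At an interior contact point we would have, respectively,
\[
(f_k-f_*)''=\Big[\frac{u_k^2-u_*^2}{r^2}-(k^2-1)(1-gf_*^2)\Big]f_*<0
\quad\text{or}\quad
(u_*-u_k)''=(f_*^2-k^2f_k^2)u_*<0 .
\]
Both are impossible at a minimum.

On the axis we use (\ref{series}). If $k^na=a_*$, then $f_k<f_*$ for small $r$, because $k^2(1+nb)>1+nb_*$. If $k^2b=b_*$, then $u_k>u_*$ for small $r$, because $k^{2n+2}a^2>a_*^2$. Each case is a contradiction, so $f'$ has a first zero $r_1$.

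\emph{Trapping.} The function $\omega=1-u^2/r^2$ has $\omega'>0$. At $r_1$ we have $f''=-(\omega-gf^2)f\le0$. Equality would give $f'''=-\omega'f<0$, and hence $f'<0$ just before $r_1$. So $\omega(r_1)>0$, and $z=gf^2/\omega$ has a value $z_1<1$ at $r_1$. Define
\[
H=\frac{f'^2+\omega f^2-gf^4/2}{\omega^2},\qquad\text{so that}\qquad
H'=-\frac{2f'^2}{r\omega^2}-\frac{\omega'}{\omega^3}\big[2f'^2+\omega f^2(1-z)\big].
\]
Thus $H$ is non-increasing while $z<1$. Also $2gH\ge1-(1-z)^2$, with equality at $r_1$. It follows that $z\le z_1$ for all $r\ge r_1$. Therefore $gf^2\le z_1<1$ there, and $R=\infty$.

\emph{Decay.} Keep the definitions of $y$, $Y$, $q$ and $E$, and put $E_g=E-gY^2/(2r)$. Then $E_g'=Y[-q'+gf^2/(2r)]$. For large $r$ we have $E_g\ge y'^2+Y/2>0$, so
\begin{equation}\label{Eg}
\frac{|E_g'|}{E_g}\le2|q'|+\frac{gf^2}{r}.
\end{equation}
Since $u^2/r^2$ is monotone, $\int_r^\infty|q'|\,dr=O(r^{-2})$. The bound $gf^2\le z_1$ now gives $E_g=O(r^{z_1})$, and so $f^2=O(r^{z_1-1})$. The right side of (\ref{Eg}) is then integrable, and $E_g$ tends to a limit $C^2>0$. This improves the bounds to $f^2=O(1/r)$ and $E_g=C^2+O(1/r)$.

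Hence $r(f^2+f'^2)\to C^2$, and $f$ has infinitely many zeros by Sturm comparison. Finally,
\[
Y''=2E_g-4(1-q)Y+\frac{3gY^2}{r}=2C^2-4Y+O(1/r).
\]
So (\ref{mean}) holds, and the derivation of (\ref{law}) applies unchanged.

\emph{Instability.} For a perturbation $\chi(r)e^{in\varphi}$ of $\psi$, with $\chi$ real, the second variation is a positive multiple of
\[
\int\Big[\chi'^2+\Big(\frac{u^2}{r^2}+3gf^2-1\Big)\chi^2\Big]r\,dr .
\]
The coefficient of $\chi^2$ tends to $-1$. The form is therefore negative on suitable functions supported in infinitely many disjoint wide annuli.
\end{proof}

The last step also applies to the vortices of Theorem~\ref{main}.

\section{Discussion and Conclusions}

The self-consistent Landau problem has a complete Meissner effect. Once the winding number, the energy and the central field are given, there is one symmetric solution whose field vanishes at infinity, and it carries exactly $n$ flux quanta. This corrects the conclusion of \cite{arias} on the flux, while Theorem~\ref{general} confirms and extends its conclusions on the condensate and on stability.

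The screening law has a simple interpretation. The standing matter wave has mean density $C^2/(2r)$, so the photon acquires a position-dependent mass $C/\sqrt{2r}$. This mass tends to zero, but its integral $C\sqrt{2r}$ diverges, and that integral is the exponent in (\ref{law}). Flux quantisation therefore does not require a uniform condensate. The two-body interaction is needed to produce such a condensate, and for a bounded non-zero state to be stable.

Three questions are left open. We have proved uniqueness of the oscillating vortices only for $g=0$. Our notion of instability is energetic, and we have not studied the time evolution. Finally, we have not included the Pauli term of the supersymmetric model of \cite{arias}, whose spin current modifies Amp\`ere's law (\ref{amp}) and hence the proof of Lemma~\ref{sign}.

\end{document}
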